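\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\def\R{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\cd}{\nabla}
\newcommand{\Bb}{\overline B}
\newcommand{\inner}[2]{\left\langle#1,#2\right\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dvg}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Mean convex ancient free boundary MCF in the ball]{Mean convex ancient free boundary mean curvature flows in the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the mean convex ancient free boundary mean curvature flows in the three-ball: there is exactly one for each side of each embedded free boundary minimal surface, and there are no others except the stationary ones. Neither an area bound nor backwards convergence is assumed. We also show that, in the theorem of Bourni and Langford on convex ancient solutions in $B^{n+1}$, convexity can be weakened to $(n-1)$-convexity when $n\ge2$, and can be dropped, together with embeddedness, when $n=1$.
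\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A hypersurface whose boundary is allowed to slide along a fixed barrier decreases its area most efficiently by moving with its mean curvature while staying orthogonal to the barrier. This is \emph{free boundary mean curvature flow}, whose basic theory is due to Huisken \cite{Hu} and Stahl \cite{St1,St2}. Its stationary solutions are the free boundary minimal hypersurfaces. A solution is \emph{ancient} if its existence interval is unbounded below. In a compact domain, Morse theory suggests that ancient solutions should flow out of unstable minimal hypersurfaces.

For convex solutions in the unit ball $B=B^{n+1}$, this was confirmed by Bourni and Langford \cite{BL1,BL2}. They proved that, up to rotations and time translations, there is just one non-stationary convex ancient solution, and that it converges smoothly to an equatorial $n$-ball as $t\to-\infty$. We call it \emph{the convex solution}. Bourni, Burns and Catron \cite{BBC} extended the one-dimensional result to convex planar domains.

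Beyond convexity, the closest work is that of Bourni and Franz \cite{BF}, who built on ideas of Choi and Mantoulidis \cite{CM}. They constructed a mean convex ancient solution emerging from any unstable free boundary minimal hypersurface $\Sigma$. When $\Sigma$ is nondegenerate, they proved its uniqueness among mean convex solutions which converge to $\Sigma$ in $C^{1,\alpha}$. (In the ball, rotations make every $\Sigma$ degenerate.) They conjectured that uniqueness holds in general, and asked for a classification which does not presuppose backwards convergence. In particular, they asked whether a mean convex ancient solution can have unbounded area or a singular backwards limit.

We resolve these problems in the three-ball. Except in Theorem \ref{thm:curves}, hypersurfaces are smooth, compact, connected and properly embedded in $\Bb$, and meet $\pd B$ orthogonally along a non-empty boundary. Solutions are extended to their maximal time interval. \emph{Mean convex} means that $H\ge0$ for one of the two unit normals.

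\begin{theorem}\label{thm:surfaces}
Every non-stationary mean convex ancient solution to free boundary mean curvature flow in $B^3$ lies on one side of a free boundary minimal surface $\Sigma$, and converges to $\Sigma$ smoothly, with multiplicity one, as $t\to-\infty$. Up to time translation, each side of each free boundary minimal surface arises in this way from exactly one solution.
\end{theorem}

A free boundary minimal disc is flat by Nitsche's theorem \cite{Ni}, and an embedded free boundary minimal annulus is congruent to the critical catenoid by a recent theorem of Parise and Zhu \cite{PZ}. So we obtain the following.

\begin{corollary}
Up to rotations and time translations, the only non-stationary mean convex ancient flow of discs in $B^3$ is the convex solution, and there are exactly two such flows of annuli.
\end{corollary}

In general dimensions, we characterize the convex solution among the mean convex ones.

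\begin{theorem}\label{thm:general}
Let $\{M_t\}$ be a non-stationary mean convex ancient solution in $B^{n+1}$, $n\ge1$. The following are equivalent.
\begin{enumerate}
\item[(a)] Up to rotation and time translation, $\{M_t\}$ is the convex solution.
\item[(b)] Some hyperplane through the origin is disjoint from every $M_t$.
\item[(c)] $\liminf_{t\to-\infty}|M_t|^{-1}\int_{M_t}|A|=0$.
\end{enumerate}
These hold whenever $|A|\le CH$ for some constant $C$. In particular, for $n\ge2$, they hold if the principal curvatures $\kappa_1\le\dots\le\kappa_n$ satisfy $\kappa_1+\dots+\kappa_{n-1}\ge0$.
\end{theorem}

Thus the theorem of \cite{BL2} holds for $k$-convex solutions whenever $k\le n-1$. It fails for $k=n\ge2$, since the solutions of \cite{BF} which emerge from the $n$-dimensional critical catenoid are mean convex. For curves, no hypothesis is needed.

\begin{theorem}\label{thm:curves}
Every ancient free boundary curve shortening flow of compact immersed arcs in $\Bb{}^2$ is a stationary diameter or, up to rotation and time translation, the convex solution.
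\end{theorem}

The main step towards Theorem \ref{thm:surfaces} is an inequality which does not involve the flow. Here $b_1$ denotes the first Betti number.

\begin{theorem}\label{thm:area}
There is an absolute constant $C$ such that every mean convex free boundary surface $M$ in $B^3$ satisfies
\[
|M|+|\pd M|\le C\Big(1+b_1(M)+\int_MH\Big).
\]
\end{theorem}

For minimal surfaces, such a bound was obtained by Fraser and Li \cite{FL} from a Steklov eigenvalue estimate. Our proof is different. It starts from a one-sided version of the two-piece property of Ros \cite{Ros} and Lima--Menezes \cite{LM}, with cones in place of planes, and averages the resulting bound for the Euler characteristic over the axis and the vertex of the cone. The argument is specific to surfaces, and we do not know whether Theorem \ref{thm:surfaces} holds for $n\ge3$.

Theorems \ref{thm:surfaces} and \ref{thm:general} follow from Propositions \ref{prop:surfaces}, \ref{prop:halfball}, \ref{prop:flat} and \ref{prop:uniqueness}, as explained in \S\ref{sec:proofs}. The last of these proves the uniqueness conjecture of \cite{BF} in balls of every dimension.

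Throughout, $X$ is the position vector, $r\doteqdot|X|$, and $\Delta X=-H\nu$. The outward conormal along the boundary is $X$.

\section{The area estimate}\label{sec:area}

Let $M$ be a mean convex free boundary surface in $B=B^3$. It divides $\Bb$ into two compact connected regions, $K$ and $Z$, which we label so that $\nu$ points out of $K$. Set $b\doteqdot b_1(M)$. The Mayer--Vietoris sequence gives $b_1(Z)\le b$, and hence
\begin{equation}\label{eq:chiZ}
\chi(Z)\ge1-b\,.
\end{equation}

\subsection{A connectedness principle}

The first lemma is Frankel's argument \cite{Fr}, carried out in the ``optical'' metric familiar from substatic geometry (cf.\ \cite{BFo}).

\begin{lemma}\label{lem:frankel}
Let $\psi\in C^\infty(\Bb)$, and suppose that $0$ is a regular value of its restrictions to $B$, $\pd B$, $M$ and $\pd M$. Suppose also that $U\doteqdot\{\psi>0\}$ is connected, that $\tr_\Pi D^2\psi>0$ for every two-plane $\Pi$, and that $\pd_r\psi<\psi$ on $U\cap\pd B$. Then $Z\cap\{\psi\ge0\}$ has at most one component.
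\end{lemma}
\begin{proof}
The set $Z\cap\{\psi\ge0\}$ is a compact manifold with corners, each component of which meets $U$. Suppose that it is disconnected. Let $Z_1$ be a component and $Z_2$ the union of the others, and let $d>0$ be their Euclidean distance.

Equip $U$ with the metric $g\doteqdot\psi^{-2}g_{\R^3}$. A path in $U$ which joins $Z_1$ to $Z_2$ and passes through $x$ has $g$-length at least $L^{-1}\log(1+Ld/2\psi(x))$, where $L\doteqdot\max|D\psi|$. Minimizing sequences therefore stay in a compact subset of $U$, and there is a shortest such path, $\gamma$. Its interior avoids $Z$.

The principal curvatures of $\pd B$ with respect to $g$ equal $\psi-\pd_r\psi>0$. So $\gamma$ is a geodesic whose interior avoids $\pd B$. If an endpoint lay on $\pd M$, then the first variation formula and the orthogonality of $M$ and $\pd B$ would make $\gamma$ tangent to $\pd B$ there, which strict convexity forbids. Thus $\gamma$ meets $M$ orthogonally at two interior points.

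Starting near either endpoint, move $M$ into $K$ through its $g$-parallel surfaces; these have Euclidean normal speed $\psi$. By minimality, they are smooth near $\gamma$ up to its midpoint. Let $N$ be their Euclidean unit normal in the direction of motion, and $\mathfrak h\doteqdot\dvg N$ their mean curvature. Along $\gamma$,
\[
\mathfrak h'=-\Delta\psi-|A|^2\psi\,,\quad \Delta\psi=\tr_{N^\perp}D^2\psi-\mathfrak h\,\pd_N\psi\,,\quad \psi'=\psi\,\pd_N\psi\,,
\]
so that
\[
(\mathfrak h/\psi)'=-\psi^{-1}\tr_{N^\perp}D^2\psi-|A|^2<0\,.
\]
Initially $\mathfrak h=-H\le0$, so both families have negative mean curvature at the midpoint. However, the sum of the two distance functions has a local minimum there, which forces the sum of the two mean curvatures to be non-negative.
\end{proof}

We apply this to cones with vertex near the origin. Let $\e>0$ be small and set $\delta\doteqdot C_0\e<\frac12$, where the absolute constant $C_0$ is fixed in the next proof. Given $a\notin M$ with $|a|<\e$, let $\Phi$ be the standard M\"obius transformation of $\Bb$ taking $a$ to $0$. It satisfies
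\begin{equation}\label{eq:mobius}
\|\Phi-\mathrm{id}\|_{C^3}\le C\e\quad\text{and}\quad C^{-1}|X-a|\le|\Phi(X)|\le C|X-a|\,.
\end{equation}
Denote images under $\Phi$ by tildes. The surface $\tilde M$ still has free boundary, but need not be mean convex. For $e\in S^2$ and $t>0$, set
\[
\psi_e(X)\doteqdot\delta|X|-\inner{X}{e}\quad\text{and}\quad \tilde Z_{e,t}\doteqdot\tilde Z\cap\{\psi_e\ge-t\}\,.
\]

\begin{lemma}\label{lem:cones}
For every $e\in S^2$ and almost every $t\in(0,1)$, we have $\chi(\tilde Z_{e,t})\le1$.
\end{lemma}
\begin{proof}
Choose a smooth radial function $\varrho$ on $\R^3$ which equals $r$ for $r\ge t/2$, and whose radial derivative is concave, non-decreasing and linear near $0$. Set $\hat\psi\doteqdot\delta\varrho-\inner{X}{e}+t$. Then $\{\hat\psi>0\}=\{\psi_e>-t\}$, which is star-shaped about the origin. The Hessian of $\hat\psi$ is non-negative, and in $\Bb$ it has two eigenvalues no smaller than $\delta$. On $\pd B$, we have $\pd_r\hat\psi=\hat\psi-t$.

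Let $|\Phi'|$ be the conformal factor of $\Phi$ and set $\psi\doteqdot|\Phi'|^{-1}\hat\psi\circ\Phi$. Then $\Phi$ is an isometry from $\psi^{-2}g_{\R^3}$ to $\hat\psi^{-2}g_{\R^3}$. The condition $\pd_r\psi<\psi$ expresses strict convexity of $\pd B$ in this metric, so it is inherited from $\hat\psi$. Since $|\hat\psi|+|D\hat\psi|\le C$, the chain rule and \eqref{eq:mobius} give
\[
D^2\psi=|\Phi'|^{-1}D^2\hat\psi(D\Phi\,\cdot\,,D\Phi\,\cdot\,)+O(\e)\,.
\]
As $D\Phi$ is conformal, $\tr_\Pi D^2\psi\ge\delta/2-C\e$, and we fix $C_0$ so that this is positive. By Sard's theorem, Lemma \ref{lem:frankel} applies for almost every $t$. Hence $b_0(\tilde Z_{e,t})\le1$.

The complement of $\tilde Z_{e,t}$ in $\R^3$ is the union of $\R^3\setminus\Bb$, $\tilde K\setminus\tilde M$ and the unbounded convex set $\{\psi_e<-t\}$. It is therefore connected, and $b_2(\tilde Z_{e,t})=0$ by Alexander duality.
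\end{proof}

\subsection{Averaging over the axis}

In this subsection, all geometric quantities refer to $\tilde M$. Set
\[
\omega\doteqdot X/r\,,\quad q\doteqdot\inner{\omega}{\nu}\,,\quad q_+\doteqdot\max\{q,0\}\,.
\]
Note that $q=0$ on $\pd\tilde M$, and that
\begin{equation}\label{eq:logr}
\Delta\log r=\frac{2q^2}{r^2}-\frac{\tilde Hq}{r}\,.
\end{equation}
The function $r\circ\Phi$ is a reparametrization of the hyperbolic distance to $a$ in the Poincar\'e ball. So, by Sard's theorem applied to the hyperbolic normal exponential map of $M$, the function $r$ is Morse on $\tilde M$ for almost every $a$. We consider only such $a$.

\begin{lemma}\label{lem:average}
We have
\[
\sqrt{1-\delta^2}\int_{\tilde M\cap\{q>0\}}\Delta\log r\le\delta\int_{\tilde M}\frac{q_+}{r^2}+4\pi(1+b)\,.
\]
\end{lemma}
\begin{proof}
Define $G:\tilde M\to S^2$ by
\[
G\doteqdot\delta\omega+\lambda\nu\,,\quad\text{where}\quad\lambda=\lambda(q)\doteqdot\sqrt{1-\delta^2(1-q^2)}-\delta q>0\,.
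\]
Orient $\tilde M$ by $\nu$, and let $\sigma$ be the area form of $S^2$. We first bound $\int_{\{q>0\}}G^*\sigma$ from below, and then compute it.

Fix a regular value $e$ of $G$, and apply Morse theory to the sets $\tilde Z_{e,t}$ as $t$ increases to $1$, where $\tilde Z_{e,1}=\tilde Z$. The homotopy type can change only at points where $\psi_e<0$ and $D\psi_e=\delta\omega-e$ belongs to the outward normal cone of $\tilde Z$. By homogeneity, $\psi_e=\inner{X}{D\psi_e}$. On $\pd B$, outward normals have non-negative inner product with $X$, so no such point lies there. Since $D\psi_e\ne0$, the remaining points are those of $\tilde M$ at which $D\psi_e$ is a negative multiple of $\nu$; that is, at which $G=e$. There $\psi_e=-\lambda rq$, which is negative precisely when $q>0$.

Each of these points changes the Euler characteristic by the sign of $\det\cd^2\psi_e$. Since $\cd\psi_e=(G-e)^\top$, we have $\cd^2\psi_e=(dG)^\top$ at such a point. As $\inner{G}{\nu}>0$, the sign is the local degree of $G$. Taking $t$ small in Lemma \ref{lem:cones}, we find that the signed number of preimages of $e$ in $\{q>0\}$ is at least $\chi(Z)-1$. Integrating over $e$ gives
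\begin{equation}\label{eq:degree}
\int_{\{q>0\}}G^*\sigma\ge4\pi\big(\chi(Z)-1\big)\,.
\end{equation}

Where $|q|<1$, write $\nu=q\omega+sv$, with $s\doteqdot\sqrt{1-q^2}$ and $v$ a unit vector orthogonal to $\omega$. Set
\[
w\doteqdot\omega\times v\,,\quad\beta\doteqdot\inner{d\omega}{w}\,,\quad\theta\doteqdot\inner{dv}{w}\,.
\]
Then $G=\cos\phi\,\omega+\sin\phi\,v$, where $\cos\phi=\delta+\lambda q$ and $\sin\phi=\lambda s$ depend only on $q$. Any positively oriented orthonormal frame $(f_0,f_1,f_2)$ satisfies $f_0^*\sigma=-d\inner{df_1}{f_2}$. Applying this to $(G,-\sin\phi\,\omega+\cos\phi\,v,w)$ and to $(\omega,v,w)$ yields
\[
G^*\sigma=d(\sin\phi\,\beta-\cos\phi\,\theta)\quad\text{and}\quad\omega^*\sigma=-d\theta\,.
\]

The points at which $q=1$ are nondegenerate critical points of $r$. Near each of them, $\beta$ is bounded, $\phi\to0$, and $v$ is asymptotic to $-\cd r/|\cd r|$. So the integral of $\theta$ around a small circle tends to $2\pi\operatorname{sign}\det\cd^2r$. Let $m$ be the sum of these signs. These are the critical points at which $Dr$ points into $\tilde Z$, so Morse theory for the sublevel sets of $r$ on $\tilde Z$ gives $\chi(Z)=m+1$ if $0\in\tilde Z$, and $\chi(Z)=m$ otherwise. In both cases, $m\le\chi(Z)$.

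Let $\tau\in(0,1)$ be a regular value of $q$, and set $P\doteqdot\{q\ge\tau\}$. This is disjoint from $\pd\tilde M$, and $\phi$ is constant on $\pd P$. By Stokes' theorem,
\begin{align*}
\int_PG^*\sigma&=\sin\phi(\tau)\int_{\pd P}\beta-\cos\phi(\tau)\int_{\pd P}\theta+2\pi m\,,\\
\int_P\omega^*\sigma&=-\int_{\pd P}\theta+2\pi m\,.
\end{align*}
Now, $\omega^*\sigma$ is $q/r^2$ times the area form of $\tilde M$. Moreover, $(w,\omega^\top/s)$ is a positively oriented orthonormal frame of $\tilde M$, and $\beta=\inner{\,\cdot\,}{w}/r$. So $s\beta$, evaluated on the oriented unit tangent of $\pd P$, is minus the outward conormal derivative of $\log r$. Thus
\[
\sin\phi(\tau)\int_{\pd P}\beta=-\lambda(\tau)\int_P\Delta\log r\,.
\]
Eliminating $\int_{\pd P}\theta$ and sending $\tau\to0$, we obtain
\[
\int_{\{q>0\}}G^*\sigma=-\sqrt{1-\delta^2}\int_{\{q>0\}}\Delta\log r+\delta\int_{\tilde M}\frac{q_+}{r^2}+2\pi(1-\delta)m\,.
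\]
The claim follows from \eqref{eq:degree}, $m\le\chi(Z)$ and \eqref{eq:chiZ}.
\end{proof}

\subsection{Choosing the vertex}

\begin{proof}[Proof of Theorem \ref{thm:area}]
Set $\ell\doteqdot|\pd M|$ and $h\doteqdot\int_MH$. Below, $C$ denotes absolute constants and $C_\e$ constants which depend only on $\e$. Integrating $\dvg X^\top=2-H\inner{X}{\nu}$ gives $2|M|\le\ell+h$, so it suffices to estimate $\ell$.

For $\rho>0$, we have on $M$
\[
\Delta\log(r^2+\rho^2)\ge\frac{4\rho^2}{(r^2+\rho^2)^2}-\frac H\rho\,,
\]
and hence $4\rho^2\int_M(r^2+\rho^2)^{-2}\le2\ell+h/\rho$. Integrating against $d\rho/\rho$ over $[\e,1]$ gives
\[
\int_M\frac1{r^2+\e^2}\le\ell\log\frac1\e+\frac h{2\e}+|M|\,.
\]
The averages of $|X-a|^{-2}$ and $|X-a|^{-1}$ over $\{|a|<\e\}$ are at most $C(r^2+\e^2)^{-1}$ and $C/\e$, respectively. Also, $|\tilde H|\circ\Phi\le C(H+\e)$ by \eqref{eq:mobius}. By Chebyshev's inequality, we may therefore choose an admissible vertex $a$ such that
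\begin{equation}\label{eq:LW}
L\doteqdot\int_{\tilde M}\frac1{r^2}\le C\ell\log\frac1\e+C_\e h\,,\qquad W\doteqdot\int_{\tilde M}\frac{|\tilde H|}r\le C\e L+C_\e h\,.
\end{equation}

Set $J\doteqdot\int_{\tilde M}q_+/r^2$. By the Cauchy--Schwarz inequality, \eqref{eq:logr} and Lemma \ref{lem:average},
\[
J^2\le L\int_{\tilde M}\frac{q_+^2}{r^2}\le CL\big(\e J+\e L+C_\e h+1+b\big)\,.
\]
Young's inequality now gives
\begin{equation}\label{eq:J}
J\le C\sqrt\e\,L+C_\e(1+b+h)\,.
\end{equation}
The divergence theorem for $X/r^3$ on $\tilde K$ shows that $|\int_{\tilde M}q/r^2|\le4\pi$, so $\int_{\tilde M}|q|/r^2\le2J+4\pi$. Using \eqref{eq:logr} and $q^2\le|q|$, we conclude that
\[
C^{-1}\ell\le|\pd\tilde M|=\int_{\tilde M}\Delta\log r\le4J+8\pi+W\,.
\]
By \eqref{eq:LW} and \eqref{eq:J}, this implies
\[
\ell\le C\sqrt\e\log(1/\e)\,\ell+C_\e(1+b+h)\,.
\]
Now fix $\e$ so small that the first coefficient is less than $\frac12$.
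\end{proof}

\section{Backwards convergence}

Let $\{M_t\}$ be a non-stationary mean convex ancient solution in $B^{n+1}$. Recall from \cite{St2} that $(\pd_t-\Delta)H=|A|^2H$, and that $\inner{\cd H}{X}=H$ on the boundary. The strong maximum principle and the Hopf lemma give $H>0$.

Let $K_t\subset\Bb$ be the compact region bounded by $M_t$ whose outward normal is $\nu$. These regions strictly increase as $t$ decreases. So
\[
\Omega\doteqdot\bigcup_tK_t
\]
is connected and relatively open in $\Bb$, and $M_t$ leaves every compact subset of $\Omega$ as $t\to-\infty$. Since $\int_{M_t}H=-\frac{d}{dt}|K_t|$ is integrable in time,
\begin{equation}\label{eq:smallH}
\liminf_{t\to-\infty}\int_{M_t}H=0\,.
\end{equation}
Note also that $|M_t|$ is bounded from below as $t\to-\infty$, since it is decreasing in $t$.

\subsection{Multiplicity one}

The following lemma rests on the one-sided minimization property of mean convex flows (cf.\ White \cite{Wh}).

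\begin{lemma}\label{lem:multiplicity}
Let $\Sigma$ be a free boundary minimal hypersurface, and let $\Omega'$ be a component of $\Bb\setminus\Sigma$ which contains $\Omega$. Suppose that there are times $t_j\to-\infty$ such that $|M_{t_j}\cap E|\to0$ for every compact $E\subset\Omega'$. Then $M_t\to\Sigma$ smoothly, with multiplicity one, as $t\to-\infty$.
\end{lemma}
\begin{proof}
Fix $t$. Remove from $\Omega'$ a thin collar of $\Sigma$, to obtain a compact region $E\subset\Omega'$ which contains $K_t$ and whose relative boundary $\Sigma'$ is smoothly close to $\Sigma$. The normals of the time slices form a unit vector field on $K_{t_j}\setminus K_t$, which is tangent to $\pd B$ and has divergence $H>0$. The divergence theorem on $(K_{t_j}\cap E)\setminus K_t$ gives
\[
|M_t|\le|\Sigma'|+|M_{t_j}\cap E|\,.
\]
Sending $j\to\infty$ and then $\Sigma'\to\Sigma$, we find that $|M_t|\le|\Sigma|$.

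By lower semicontinuity, $\Omega$ has zero perimeter in $\Omega'$. Since $\Omega'$ is connected, $\Omega$ has full measure in $\Omega'$. Thus $K_t\to\Omega'$ in $L^1$. Lower semicontinuity and the bound $|M_t|\le|\Sigma|$ now imply that the area measure of $M_t$ converges to that of $\Sigma$ as $t\to-\infty$.

We now use Edelen's free boundary version \cite{Ed} of White's local regularity theorem: a smooth flow whose reflected Gaussian density ratios at a given small scale are sufficiently close to one satisfies uniform curvature estimates. The ratios of $\Sigma$ tend to one at small scales, so this applies for all sufficiently negative $t$. The derivative estimates of \cite{St1} then give smooth convergence.
\end{proof}

\subsection{Surfaces}

We need a free boundary version of a compactness argument of Ilmanen \cite{Il}. It uses the decomposition lemma of Simon \cite[Lemma 2.1]{Si}, in the following form (see also \cite[Theorem 10]{Il}). Given $D,\eta>0$, there is $\e_0>0$ with this property. Suppose that a surface $N$, properly embedded in a ball $B_\rho\subset\R^3$, has area ratios at most $D$ and satisfies $\int_N|A|^2\le\e_0$. Then, for some $\varsigma\in[\rho/4,\rho/2]$, each component of $N\cap B_\varsigma$ is a disc of area at most $(1+\eta)\pi\varsigma^2$ which, outside of a subset of area at most $\eta\rho^2$, is a graph of gradient at most $\eta$ over a plane.

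\begin{lemma}\label{lem:compactness}
Let $M_j$ be free boundary surfaces in $B^3$ with $C^{-1}\le|M_j|\le C$, $\int_{M_j}|A|^2\le C$ and $\int_{M_j}H^2\to0$. Then a subsequence converges to a varifold whose support is a free boundary minimal surface.
\end{lemma}
\begin{proof}
Pass to a subsequence so that the varifolds $M_j$ converge to a limit with support $\Sigma\ne\emptyset$, and so that the measures $|A|^2\,d\mathcal H^2$ on $M_j$ converge. Near a point of $\pd B$, we map $B$ to a halfspace by a M\"obius transformation and double $M_j$ by reflection in the boundary plane, which we call the mirror. The doubles are embedded and of class $C^2$. Their second fundamental forms are bounded by $C(1+|A|)$, and their mean curvatures by $C(1+|H|)$. Simon's monotonicity inequality \cite[\S1]{Si} thus gives a uniform bound for area ratios, both in the interior and at the boundary.

Let $S$ be the finite set of points at which the limiting curvature measure has an atom of mass at least a small fixed multiple of $\e_0$. Let $x\in\Sigma\setminus S$. In a small ball about $x$, the decomposition lemma splits $M_j$ (or its double, if $x\in\pd B$) into disjoint discs. By monotonicity, boundedly many of them meet the concentric ball of half the radius. After passing to a subsequence, each sequence of discs converges to an integral varifold with bounded mean curvature and mass ratio at most $1+\eta$. Discard the limits whose supports miss $x$. If $\eta$ is small, Allard's theorem \cite{Al} shows that the others are multiplicity one $C^{1,\alpha}$ graphs near $x$. They cannot cross one another: each approximating disc separates the ball, its two sides converge to the two sides of its limit, and the other discs lie on one side.

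If $x\in B$, these graphs are minimal, so they coincide near $x$ by the strong maximum principle.

Suppose that $x\in\pd B$. A sequence of discs which miss the mirror would produce a minimal surface in $\Bb$ touching $\pd B$ at an interior point, which is impossible. So each disc meets the mirror, and is therefore symmetric. The component of its normal perpendicular to the mirror is odd under reflection, so the plane over which it is mostly a graph is nearly perpendicular to the mirror. The limit is thus a symmetric graph which crosses the mirror orthogonally. Its half in $\Bb$ is a free boundary minimal surface, smooth up to the boundary by regularity for the Neumann problem. These halves coincide near $x$ by the strong maximum principle and the Hopf lemma.

Hence $\Sigma\setminus S$ is a smooth embedded free boundary minimal surface. It has bounded area ratios and, by lower semicontinuity, finite total curvature. Near $x\in S$, the curvature estimates for minimal surfaces of small total curvature \cite{CS,FL} give $|A|=o(|X-x|^{-1})$. So the blow-ups of $\Sigma$ at $x$ subconverge, smoothly away from the origin, to planes or half-planes through the origin. It follows that $|X-x|$ has no critical points near $x$, and that $\Sigma\setminus S$ has finite topological type.

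An isolated singularity of a properly embedded minimal surface of finite topological type is removable, both in the interior \cite[Proposition 1]{CS} and at a limit point of the free boundary \cite[Theorem 4.1]{FL}. A point of $S\cap\Sigma\cap\pd B$ must be of the second kind, as otherwise we would again obtain an interior tangency with $\pd B$. So $\Sigma$ is smooth. It is connected by \cite[Corollary 2.5]{FL}.
\end{proof}

\begin{proposition}\label{prop:surfaces}
If $n=2$, then $M_t$ lies on one side of a free boundary minimal surface, to which it converges smoothly, with multiplicity one, as $t\to-\infty$.
\end{proposition}
\begin{proof}
The topology of $M_t$ is constant and its area is decreasing. So Theorem \ref{thm:area} and \eqref{eq:smallH} imply that $\sup_t|M_t|<\infty$. Since $\frac d{dt}|M_t|=-\int_{M_t}H^2$, there are times $t_j\to-\infty$ with $\int_{M_{t_j}}H^2\to0$. At these times, $|\pd M_{t}|=2|M_t|-\int_{M_t} H\inner X\nu$ is bounded. The boundary has geodesic curvature one in $M_t$, so the Gauss--Bonnet theorem gives
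\[
\int_{M_t}|A|^2=\int_{M_t}H^2+2|\pd M_t|-4\pi\chi(M_t)\,.
\]
Thus Lemma \ref{lem:compactness} applies to $M_{t_j}$; let $\Sigma$ be the resulting surface. Since $M_t$ leaves every compact subset of $\Omega$, the surface $\Sigma$ is disjoint from $\Omega$. So $\Omega$ lies in one component of $\Bb\setminus\Sigma$, and Lemma \ref{lem:multiplicity} applies.
\end{proof}

\subsection{General dimensions}

\begin{proposition}\label{prop:halfball}
If a hyperplane through the origin is disjoint from every $M_t$, then $M_t$ converges smoothly, with multiplicity one, to the corresponding equatorial $n$-ball as $t\to-\infty$.
\end{proposition}
\begin{proof}
We may assume that the coordinate function $y\doteqdot\inner{X}{e_{n+1}}$ is positive on every $M_t$. The free boundary condition gives
\[
\int_{M_t}(y\Delta r^2-r^2\Delta y)=\int_{\pd M_t}y=\int_{M_t}\Delta y\,.
\]
Since $\Delta r^2=2n-2H\inner X\nu$ and $|\Delta y|\le H$, we deduce that
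\[
n\int_{M_t}y\le2\int_{M_t}H\,.
\]
By \eqref{eq:smallH}, there are times $t_j\to-\infty$ such that $|M_{t_j}\cap\{y\ge\e\}|\to0$ for every $\e>0$.

If the regions $K_t$ contained the lower half-ball, then their monotonicity would confine $M_t$ to a fixed set $\{y\ge\e\}$ as $t\to-\infty$, contrary to the lower bound for $|M_t|$. So $\Omega\subset\{y>0\}$, and Lemma \ref{lem:multiplicity} applies.
\end{proof}

\begin{proposition}\label{prop:flat}
If $|M_{t_j}|^{-1}\int_{M_{t_j}}|A|\to0$ for some $t_j\to-\infty$, then some hyperplane through the origin is disjoint from every $M_t$.
\end{proposition}
\begin{proof}
Push the normalized area measure of $M_{t_j}$ forward to $\Bb\times S^n$ by $(X,\nu)$, and let $V$ be a subsequential limit of these probability measures. The projection of its support to $\Bb$ is disjoint from $\Omega$.

Set $p\doteqdot\inner X\nu$, and let $F\in C^1_c(B\times S^n)$ and $e\in\R^{n+1}$. The vector fields $p^2X^\top$, $(1-r^2)X^\top$ and $F(X,\nu)e^\top$ all vanish on $\pd M_t$. Integrate their divergences, divide by $|M_{t_j}|$, and pass to the limit. The terms containing $A$ disappear, leaving
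\begin{gather*}
\int p^2\,dV=0\,,\qquad\int\big(n(1-r^2)-2(r^2-p^2)\big)\,dV=0\,,\\
\int\inner{D_XF}{e-\inner e\nu\nu}dV=0\,.
\end{gather*}
By the first two identities, the support of $V$ contains a point $(X_0,\nu_0)$ with $|X_0|<1$ and $\inner{X_0}{\nu_0}=0$. The third says that, over the open ball, $V$ is invariant under translations of $X$ in directions perpendicular to $\nu$. So the support contains $(X,\nu_0)$ for every $X\in\Bb\cap\nu_0^\perp$. Hence $\nu_0^\perp$ is disjoint from $\Omega$, which contains every $M_t$.
\end{proof}

\section{Uniqueness}

Suppose now that $\{M_t\}$ converges smoothly, with multiplicity one, to a free boundary minimal hypersurface $\Sigma$ as $t\to-\infty$. Since the regions $K_t$ are nested, they lie on one side of $\Sigma$. Extend the unit normal of $\Sigma$ pointing to this side to a vector field tangent to $\pd B$, and use its flow to define graphs over $\Sigma$. For very negative $t$, the hypersurface $M_t$ is the graph of a positive function $u(\cdot,t)$ which is increasing in $t$. The linearization at $u=0$ of the equations for $u$ is
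\begin{equation}\label{eq:linear}
\pd_tw=\Delta w+|A|^2w\;\;\text{in}\;\;\Sigma\,,\qquad\inner{\cd w}{X}=w\;\;\text{on}\;\;\pd\Sigma
\end{equation}
(see \cite[\S3]{BF}). Let $\lambda_0>\lambda_1\ge\dots$ be the eigenvalues of $\Delta+|A|^2$ with this boundary condition, and let $\varphi_0,\varphi_1,\dots$ be corresponding orthogonal eigenfunctions. We arrange that $\varphi_0>0$ and $\max\varphi_0=1$. Testing the Rayleigh quotient with a constant shows that $\lambda_0>0$.

\subsection{Asymptotics for the height}

Set $m(t)\doteqdot\max_\Sigma u(\cdot,t)$.

\begin{lemma}\label{lem:profile}
For each $s\in\R$, we have $u(\cdot,t+s)/m(t)\to\mathrm e^{\lambda_0s}\varphi_0$ uniformly as $t\to-\infty$.
\end{lemma}
\begin{proof}
Since the zero function solves the same problem as $u$, we may regard $u$ as a solution to a linear parabolic equation with a linear oblique boundary condition. The coefficients converge smoothly to those of \eqref{eq:linear} as $t\to-\infty$. The functions $u(\cdot,t+s)/m(t)$ are at most one for $s\le0$. By the maximum principle, they are also uniformly bounded on bounded intervals of positive $s$. By the Schauder estimates, along any sequence $t\to-\infty$ they subconverge to a solution $w\ge0$ to \eqref{eq:linear} on $\Sigma\times\R$ with $\max w(\cdot,0)=1$.

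Write $\int_\Sigma w(\cdot,s)\varphi_k=c_k\mathrm e^{\lambda_ks}$. Since $|\varphi_k|\le C_k\varphi_0$ and $w\ge0$, we have $|c_k|\mathrm e^{\lambda_ks}\le C_kc_0\mathrm e^{\lambda_0s}$. Sending $s\to-\infty$ gives $c_k=0$ for $k\ge1$. So $w=\mathrm e^{\lambda_0s}\varphi_0$.
\end{proof}

\subsection{Uniqueness}

We conclude by sliding in time, as in \cite{BL2}. (Compare also the uniqueness of one-sided flows in \cite{CCMS}.) Matching the two solutions along a sequence of times makes it unnecessary to know their rates of decay.

\begin{proposition}\label{prop:uniqueness}
Two non-stationary mean convex ancient solutions which converge smoothly to $\Sigma$, with multiplicity one and from the same side, differ by a time translation.
\end{proposition}
\begin{proof}
Let $u,u'$ be the graph functions, and $m,m'$ their maxima. Choose $T$ and $T'$ such that $u$ is defined up to time $T+1$, $u'$ is defined up to time $T'$, and $m(T+1)<m'(T')$. Take $t_j\to-\infty$, and define $\tau_j$ by $m'(t_j+\tau_j)=m(t_j)$.

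Given $\e\in(0,1)$, Lemma \ref{lem:profile} and $\lambda_0>0$ imply that
\begin{equation}\label{eq:sandwich}
u(\cdot,t-\e)<u'(\cdot,t+\tau_j)<u(\cdot,t+\e)
\end{equation}
at $t=t_j$, for all large $j$. By the avoidance principle, \eqref{eq:sandwich} persists for $t\in[t_j,T]$ as long as $t+\tau_j\le T'$. Its upper bound prevents $t+\tau_j$ from reaching $T'$, so it holds on all of $[t_j,T]$, and $\tau_j\le T'-T$. Its lower bound at $t=T$ bounds $\tau_j$ from below. Pass to a subsequence with $\tau_j\to\tau$, and then send $\e\to0$. We find that $u'(\cdot,t+\tau)=u(\cdot,t)$ for $t\le T$. The solutions then agree at later times by forwards uniqueness.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:surfaces} and \ref{thm:general}}\label{sec:proofs}

In Theorem \ref{thm:surfaces}, the convergence is Proposition \ref{prop:surfaces} and the uniqueness is Proposition \ref{prop:uniqueness}. The existence is due to Bourni and Franz \cite[Theorem B]{BF}: a mean convex ancient solution emerges from every unstable two-sided free boundary minimal hypersurface in a manifold with convex boundary, on the side determined by a choice of unit normal. In the ball, every $\Sigma$ is unstable because $\lambda_0>0$.

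In Theorem \ref{thm:general}, (a) implies (c) because the convex solution converges smoothly to an equatorial $n$-ball. Proposition \ref{prop:flat} shows that (c) implies (b). If (b) holds, then Propositions \ref{prop:halfball} and \ref{prop:uniqueness} identify the solution with a rotation of the convex solution, which gives (a). If $|A|\le CH$, then (c) follows from \eqref{eq:smallH} and the lower bound for $|M_t|$. Finally, if $n\ge2$ and $\kappa_1+\dots+\kappa_{n-1}\ge0$, then $0\le\kappa_n\le H$, and hence $|\kappa_i|\le(n-1)H$ for every $i$.\qed

\section{Curves}

Let $\gamma:[0,1]\times(-\infty,T)\to\Bb{}^2$ be an ancient free boundary curve shortening flow of immersed arcs. Denote by $s$ the arclength, by $\kappa$ the curvature, and by $L(t)$ the length.

\begin{lemma}\label{lem:length}
We have $L(t)\le2$ for all $t$.
\end{lemma}
\begin{proof}
Fix $t_0$ and set $\ell\doteqdot L(t_0)$, so that $L(t)\ge\ell$ for $t\le t_0$. Let $f:[0,\infty)\to\R$ be smooth and non-decreasing, with $f(0)=0$ and $f''\ge-2$, and constant on a neighbourhood of $[\ell/2,\infty)$. By smoothing $x(\ell-x)$ on $[0,\ell/2]$, we can make $\max f$ as close to $\ell^2/4$ as we like.

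Let $d$ be the distance along the curve to the nearer endpoint. Since the flow shortens every subarc, $\pd_td\le0$. So, for $t\le t_0$, the function $f(d)$ is smooth and satisfies $(\pd_t-\pd_s^2)f(d)\le2$. On the other hand, $(\pd_t-\pd_s^2)(1-|\gamma|^2)=2$. Thus, for any $\e>0$, the function
\[
v\doteqdot f(d)-(1+\e)(1-|\gamma|^2)
\]
satisfies $(\pd_t-\pd_s^2)v\le-2\e$. It vanishes at the endpoints and is at most $\max f$. The maximum principle gives
\[
v(\cdot,t_0)\le\max\{0,\max f-2\e(t_0-t)\}\quad\text{for every}\;\;t<t_0\,.
\]
So $v(\cdot,t_0)\le0$. Evaluating at the midpoint gives $\max f\le1+\e$, and hence $\ell\le2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curves}]
By Lemma \ref{lem:length}, the function $E\doteqdot\int\kappa^2\,ds=-L'$ is integrable near $t=-\infty$. The curvature satisfies $\kappa_t=\kappa_{ss}+\kappa^3$, and its outward derivative at each endpoint equals $\kappa$. So
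\[
E'=-2\int\kappa_s^2\,ds+\int\kappa^4\,ds+2\kappa(0,t)^2+2\kappa(1,t)^2\le C(E+E^3)
\]
for $t\le t_0$, where we used $\max\kappa^2\le E/L+2E^{1/2}\|\kappa_s\|_{L^2}$. It follows that $E\to0$ as $t\to-\infty$. Hence, on very negative time intervals of any fixed length, the curves are graphs of small gradient over a fixed diameter. In particular, they are embedded. By the estimates of \cite{St1}, every sequence of time translates going back to $-\infty$ subconverges smoothly to a stationary diameter, and $\mu(t)\doteqdot\max|\kappa(\cdot,t)|\to0$.

Suppose that the solution is not stationary. Then there are times $t_j\to-\infty$ with $\mu(t_j)=\max_{t\le t_j}\mu(t)>0$. By the Schauder estimates, the functions $\kappa(\cdot,t_j+t)/\mu(t_j)$ subconverge to a bounded solution $w$ to
\[
w_t=w_{xx}\;\;\text{in}\;\;[-1,1]\times(-\infty,0]\,,\qquad\pm w_x(\pm1,t)=w(\pm1,t)\,,
\]
with $\max|w(\cdot,0)|=1$. This problem has one growing mode, $\cosh(\alpha x)$ with $\alpha\tanh\alpha=1$, and one stationary mode, $x$. All other modes are unbounded backwards in time. So
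\[
w=c_1\mathrm e^{\alpha^2t}\cosh(\alpha x)+c_2x\,.
\]
Since $\gamma$ and $\gamma_s$ are parallel at the endpoints, $\int\gamma\wedge\gamma_{ss}\,ds=0$; that is, $\int\kappa\inner{\gamma}{\gamma_s}ds=0$. In the limit, $\int_{-1}^1xw\,dx=0$, so $c_2=0$ and $c_1\ne0$.

Thus $\kappa(\cdot,t_j)$ has a strict sign for large $j$. The maximum principle preserves this, so $\kappa$ never vanishes. Since $|A|=H$ for such a curve, Theorem \ref{thm:general} identifies the flow with the convex solution at very negative times, and hence at all times.
\end{proof}

\end{document}
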